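\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{Autonomous Energy Transducer:\\ Attainable Outputs, Tight Coupling, Minimal Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An autonomous energy transducer receives a pulse of energy of uncontrolled timing, direction and magnitude, and turns it into steps without further control. We determine which input--output relations such a machine can have, within Langevin dynamics with inertia, a static potential and one heat bath. A step distribution conditioned on the input can be approached, together with its mean and variance, if and only if its Maxwell average obeys the fluctuation relation. When the output must also be held for a prescribed time, a single inequality is necessary and sufficient. Three degrees of freedom, all thermal before the input, are enough. Hence autonomy does not force the loose coupling found by Nakagawa and Kaneko. The coupling can be arbitrarily tight, and the least energy lost grows only as $\frac12k_BT\ln(E/k_BT)$ with the input range $E$, whereas a Poissonian output loses a finite fraction of the input.
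\end{abstract}

\section{Introduction}

A molecular machine works with inputs not much larger than the thermal energy. Oosawa proposed that the coupling between its input and output is loose, so that the same input gives a different output at each trial \cite{Oosawa}.

Nakagawa and Kaneko turned this proposal into a problem of dynamics \cite{NK}. They called a machine an autonomous energy transducer if it gives directional output although neither the input nor the subsequent motion is controlled. Their example is a head on an elastic rail, with an internal pendulum that receives kinetic energy. In their simulations an input of $20k_BT$ gives about two steps, and the variance is comparable to the mean. They expected such looseness to be general for efficient autonomous transducers, and left open which types of conversion are possible.

Two later developments bear on this question. One concerns precision in steady states. The thermodynamic uncertainty relation \cite{TUR} limits the precision of overdamped machines, but Pietzonka showed that a thermal oscillator used as an escapement breaks it \cite{Pietzonka}. Strong violations have since been found in other inertial models \cite{CH,Vu}. These results concern particular machines. In the solvable escapement models, the oscillator gates a discrete counter and feels no reaction from it.

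The other development concerns controlled processes. Alhambra, Masanes, Oppenheim and Perry proved that a fluctuation identity is necessary and sufficient for a conditional work distribution to arise from a thermal operation \cite{AMOP}. There an arbitrary energy-conserving unitary may be applied from outside. Such control can be made autonomous by an ideal quantum clock \cite{MSK} or a heavy classical work source \cite{DJ}. These devices, however, are prepared far from equilibrium and started at a known time. An autonomous transducer has neither resource.

In the present paper we characterize the input--output relations of autonomous transducers, in the class of Langevin systems to which the model of \cite{NK} belongs. We construct a smooth static potential in three coordinates that approaches any relation compatible with detailed balance, with all reaction forces included. The main device is a thermal oscillator that falls through deep and narrow wells. Inside a well it moves fast enough to act as an accurate controller. The wells are so narrow that they hardly affect its equilibrium state.

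\section{Definition of Attainable Input--Output Relation}

We set $k_BT$ and the lattice interval to one. A {\em transducer} has a head position $x$, a pendulum angle $\theta$, and finitely many other coordinates. Denoting all of them by $q_i$, we take
\begin{equation}
m_i\ddot q_i=-\frac{\partial (U+wx)}{\partial q_i}-\gamma_i\dot q_i+\sqrt{2\gamma_i}\,\xi_i(t).
\label{langevin}
\end{equation}
Here the $\xi_i$ are independent white noises, $\gamma_i\ge0$, and $w\ge0$ is the work per step against a constant load. The potential $U$ is smooth, has bounded second derivatives, and is periodic in $\theta$. It is invariant under $x\to x+1$, possibly combined with a relabeling of identical internal coordinates such as the sites of a rail.

We call $n\le x<n+1$ cell $n$. Let $H$ be the total energy, including $wx$. We assume that the measure $\nu\propto e^{-H}$ is finite on cell $0$, and normalize it to one there. Cell $n$ then has measure $e^{-wn}$. The machine operates as follows.

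\begin{itemize}
\item[(i)] Before the input it is thermal in cell $0$, with distribution $\nu$. At $t=0$, regardless of its state, the pendulum velocity $v=\sqrt{m_\theta}\,\dot\theta$ is set to a given value of either sign. The input energy is $E=v^2/2$.
\item[(ii)] For $t>0$ it follows Eq.~(\ref{langevin}). The same machine is used for all $v$.
\item[(iii)] The output is the number of steps $N(t)=\lfloor x(t)\rfloor$.
\end{itemize}

For a reaction time $\tau$ and an integer $M\ge1$, put
\begin{align*}
P(n|v)&={\rm Prob}\{N(\tau)=n\},\\
Q(n|v)&={\rm Prob}\{N(t)=n\ \text{ for all }\ \tau\le t\le M\tau\}.
\end{align*}
Thus $P$ describes the output delivered, and $Q$ the output delivered and held. A bar denotes the average over the Maxwell distribution $\mu(dv)=(2\pi)^{-1/2}e^{-v^2/2}dv$.

Fix $w$ and $M$. A prescribed family of distributions $P(\cdot|v)$ is {\em attainable} if, for every $\varepsilon>0$, some transducer and some $\tau$ give a law $P'$ with
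\begin{equation}
\int\mu(dv)\sum_n(1+n^2)\,|P(n|v)-P'(n|v)|<\varepsilon .
\label{distance}
\end{equation}
On any bounded range of inputs, the distribution, the mean and the variance are then reproduced to any accuracy, outside a set of inputs of arbitrarily small length. A {\em holding requirement} is a family $Q(n|v)\ge0$, $n\ge0$, even in $v$, with $\sum_nQ(n|v)\le1$. It is attainable if the shortfall $\int\mu(dv)\sum_n(Q-Q')_+$ can be made arbitrarily small. Our results are the following.

\stmt{Theorem 1}{\em Let $P$ be measurable, with $\sum_n n^2\bar P(n)<\infty$. It is attainable if and only if}
\begin{equation}
\bar P(-n)=e^{wn}\bar P(n)\qquad\text{for all }n.
\label{FT}
\end{equation}

\stmt{Theorem 2}{\em A measurable holding requirement is attainable if and only if
\begin{equation}
\sum_{n\ge0}\bar Q(n)+M\sum_{n\ge1}e^{wn}\bar Q(n)\le1 .
\label{hold}
\end{equation}
In both theorems three degrees of freedom suffice. The pendulum can be undamped, and the other two can have any prescribed common friction $\gamma>0$.}

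\medskip
The necessity of (\ref{FT}) is the known fluctuation relation \cite{FT}. What is new is its sufficiency without control, and the sharp condition (\ref{hold}). Section 3 gives the model and states its basic property. Section 4 derives the theorems and their consequences from that property, which is proved in Sections 5 and 6.

\section{Model}

The model consists of the head $x$, the pendulum $\theta$ with period one, and an oscillator $y$ that we call the clock. All masses are one, and $\gamma_\theta=0$. We will obtain a small friction $\gamma_x=\gamma_y>0$. Stretching time by a factor $\kappa$ multiplies the masses by $\kappa^2$ and the frictions by $\kappa$, which gives any prescribed $\gamma$.

Each cell is divided into $S\ge2$ wells. Well $m$ is the interval $(m/S,(m+1)/S)$. It has center $x_m$ and belongs to cell $n_m=\lfloor m/S\rfloor$. Its {\em core} is $|x-x_m|<1/(4S)$. We take a smooth periodic $U_0$ such that
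\begin{equation}
U_0(x)+wx=wn_m+\tfrac12\ln\big[(x-x_m)^2+\rho^2\big]
\label{log}
\end{equation}
on the cores. Elsewhere $U_0$ is bounded uniformly in the small parameter $\rho$. The full potential is
\begin{equation}
U=U_0(x)+\frac{\omega^2y^2}{2}
+\sum_{j=1}^r\Big[W_j(x,\theta,s_j)-\frac{c^2}{2}\chi(s_j)\Big]+B\,b(x,y),
\label{model}
\end{equation}
where
\[
s_j=\frac{y-y_j}{c},\qquad y_j=\frac{ja}{r\omega},\qquad \tau=\frac{\pi}{\omega}.
\]
The smooth function $\chi$ takes values in $[0,1]$. It equals one for $|s|\le t_0$ and zero for $|s|\ge2t_0$. We call $|s_j|<2t_0$ the $j$th {\em window}, and $|s_j|\le t_0$ its {\em floor}. The coupling $W_j$ is smooth, periodic in $x$ and $\theta$, even in $s_j$, and zero off the floor.

The last term places walls between the wells:
\[
b(x,y)=\sum_m b_0(x-m/S)\Big[1-\sum_{j:\ i_j\equiv m\ ({\rm mod}\ S)}\psi(s_j)\Big].
\]
Here $b_0\ge0$ is a smooth bump supported in $|x|\le1/(8S)$, with $b_0(0)=1$. The function $\psi$ is smooth and even, takes values in $[0,1]$, and vanishes for $|s|\ge t_0$. So window $j$ lowers only one wall per cell, namely the one labeled $i_j$.

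Off the floors $v$ is conserved, and the walls keep the well index $m$ fixed. We therefore describe the machine by the pair $(v,m)$, to which we give the {\em weight} $e^{-wn_m}\mu(dv)/S$. A {\em box} is a bounded open interval of $v$ in one well. Between two boxes of equal weight there is a unique increasing map that preserves weight.

Take finitely many pairs of boxes, the two in each pair having equal weight. Suppose that all the boxes and their translates by whole cells are disjoint. The {\em swap} $\sigma$ exchanges the boxes of each pair and of its translates by these maps, and fixes all other points. With $R(v,m)=(-v,m)$, define
\[
g=R\sigma .
\]
The model applies $g$ once in every half period of the clock. To state this precisely, let $m^{(k)}$ be the well of $g^k(v,m(0))$, and let $N_*=\sup_{t\le M\tau}|N(t)|$. Brackets denote the average over the initial state and the noise, with $v$ distributed by $\mu$.

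\stmt{Proposition}{\em Let $\sigma$ be a swap whose boxes lie in $|v|<V$, and let $\varepsilon>0$. Let $G$ be the event that
\begin{itemize}
\item $x(\tau)$ lies in well $m^{(1)}$, and
\item if $|v|<V$, then for $\tau\le t\le M\tau$ the head stays in the smallest interval containing the wells $m^{(1)},\dots,m^{(M)}$.
\end{itemize}
The potential (\ref{model}) and $\gamma_x=\gamma_y>0$ can be chosen so that
\begin{equation}
\big\langle(1+N_*^2)\,1_{G^c}\big\rangle<\varepsilon .
\label{prop}
\end{equation}
Moreover, $m(0)$ is independent of $v$, and its distribution is within $\varepsilon$ in $\ell^1$ of the uniform one on $\{0,\dots,S-1\}$.}

\section{Output Distribution and Loss of Energy}

First we show that the two conditions hold for every transducer. Averaging the input over $\mu$ restores the thermal state, so $\bar P$ and $\bar Q$ are probabilities for a machine that receives no input.

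Equation (\ref{langevin}) obeys detailed balance. This means that $\nu$ is invariant, and that the path measure started from $\nu$ is unchanged by reversing time and velocities \cite{Risken}. The infinite total mass of $\nu$ causes no difficulty: confine the head by distant walls, apply the statement to paths that do not reach them, and let the walls recede. Also, translating a set of paths by $n$ cells multiplies its measure by $e^{-wn}$.

For $k\ge1$ and $n\ge1$ consider the event
\[
F_{k,n}=\{N(0)=N(\tau)=\dots=N((k-1)\tau)=0,\ N(k\tau)=-n\}.
\]
Reversing time on $[0,k\tau]$ and translating by $n$ cells gives
\begin{equation}
{\rm Prob}\,F_{k,n}=e^{wn}\,{\rm Prob}\{N(\tau)=\dots=N(k\tau)=n\}.
\label{reverse}
\end{equation}
The case $k=1$ is (\ref{FT}). For $k\le M$ the right side is at least $e^{wn}\bar Q(n)$. The events $F_{k,n}$ with $k\le M$ are mutually disjoint. They are also disjoint from the events counted by $\bar Q(n)$, $n\ge0$. Adding their probabilities gives (\ref{hold}). This counting follows the proof of Kac's recurrence formula \cite{Kac}. Both conditions pass to attainable limits, in the case of (\ref{hold}) by first keeping finitely many terms.

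Next we prove sufficiency. Let $Y=\mathbb R\times[0,1)$, with points $(v,\zeta)$ and probability measure $\mu(dv)d\zeta$, written $|\cdot|$. Suppose that finitely many disjoint measurable subsets of $Y$ are given. Suppose that some are grouped in pairs $(A,A^*)$, each carrying an integer $n$ with
\begin{equation}
|A^*|=e^{wn}|A| .
\label{pair}
\end{equation}
For large $S$ we can replace the sets by disjoint finite unions of rectangles $J\times[m/S,(m+1)/S)$, with arbitrarily small symmetric differences. Shortening some intervals $J$ slightly restores (\ref{pair}). We regard these rectangles as boxes. Then $A$ in cell $0$ and $A^*$ in cell $n$ have equal weight, and further cutting divides them into pairs of boxes of equal weight. This defines a swap which, apart from arbitrarily small weight, exchanges $A$ in cell $0$ with $A^*$ in cell $n$ and fixes the unpaired sets.

For Theorem 1, partition $Y$ into sets $A_n$ whose sections at $v$ have length $P(n|v)$. By (\ref{FT}), the pair $(A_n,A_{-n})$ satisfies (\ref{pair}). Use these pairs for $1\le n\le n_0$, and leave the rest fixed. The map $g$ then moves $A_n$ by $n$ cells for $|n|\le n_0$.

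There are three errors in (\ref{distance}). The truncation contributes at most $\sum_{|n|>n_0}(2+n^2)\bar P(n)$. At fixed $n_0$, the passage to boxes contributes as little as we wish. By the Proposition, replacing $g$ by the true motion contributes at most $(3+2n_0^2)\varepsilon$. This proves Theorem 1.

For Theorem 2 the machine has to count time, and it does so with the help of the sign of $v$. After a truncation we may assume $Q(n|v)=0$ for $n>n_0$. Choose disjoint sets $A_n\subset Y$, $n\ge0$, invariant under $R$, with sections of length $Q(n|v)$. Put $K=\sum_{n\ge1}e^{wn}\bar Q(n)$.

By (\ref{hold}), the rest of $Y$ has measure at least $MK$, and it is invariant under $R$. Its half $v>0$ therefore contains disjoint sets $L_1,\dots,L_M$ of measure $K/2$. The sets
\[
D_k=L_k\cup RL_{M+1-k}\qquad(1\le k\le M)
\]
are disjoint, have measure $K$, and satisfy $RD_k=D_{M+1-k}$.

Divide $D_M$ into sets $A_n^*$ of measure $e^{wn}\bar Q(n)$, $n\ge1$, and pair $A_n$ with $A_n^*$ with displacement $n$. For $1\le k<M/2$, pair $D_k$ with $D_{M-k}$ with displacement zero. Leave everything else fixed. The exchange followed by $R$ preserves $A_0$, and for $n\ge1$ it acts as
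\[
A_n\ \longrightarrow\ D_1\ \longrightarrow\ D_2\ \longrightarrow\ \cdots\ \longrightarrow\ D_M .
\]
The first arrow advances the head by $n$ cells, and the others do not change the cell. After the passage to boxes, each arrow fails on a set of arbitrarily small weight. Since $g$ preserves weight, so does the whole chain. Taking $V$ large, the Proposition shows that the shortfall is arbitrarily small. This proves Theorem 2.

\medskip
We now apply the result to the question of loose coupling. Let $I$ be the set of inputs with $E_1\le E\le E_2$. For these we ask that $n\ge0$ steps be delivered and held with probability $q(n|E)$, where $\sum_nq(n|E)=1$. For all other $v$ we ask that the head be found in cell $0$ throughout $[\tau,M\tau]$ with probability at least $1-\delta$. By Theorem 2 this is attainable exactly when
\begin{equation}
K\equiv\int_{E_1}^{E_2}\frac{e^{-E}dE}{\sqrt{\pi E}}\sum_{n\ge1}e^{wn}q(n|E)
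\ \le\ \frac{\delta\,[1-\mu(I)]}{M}.
\label{budget}
\end{equation}

Without load, $K\le\mu(I)$ whatever $q$ is. For $E_1=10$ we have $\mu(I)<10^{-5}$. With $M=10$ and $\delta=0.01$, for instance, {\em every} forward step distribution is then attainable. There is no general relation between the mean and the variance.

With a load $w>0$, define
\begin{equation}
\Delta=\ln\frac{2M(\sqrt{E_2}-\sqrt{E_1})}{\sqrt\pi\,\delta\,[1-\mu(I)]},
\label{loss}
\end{equation}
and assume $E_1\ge\Delta+1$. The tight relation
\[
n(E)=\lfloor(E-\Delta)/w\rfloor
\]
satisfies (\ref{budget}), because $e^{wn(E)}\le e^{E-\Delta}$. It loses less than $\Delta+w$ of each input. By (\ref{prop}), the mean square of $N(\tau)-n(E)$, averaged over $I$, can be made arbitrarily small.

No attainable $q$, tight or loose, has a mean loss of at most $\Delta'<\Delta$ throughout $I$. To see this, let $W=w\sum_nnq(n|E)$ and $\varphi=1-q(0|E)$. Such a $q$ would have $W\ge E-\Delta'>1$. Convexity gives
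\[
\sum_{n\ge1}e^{wn}q(n|E)\ \ge\ \varphi\,e^{W/\varphi}\ \ge\ e^{W}\ \ge\ e^{E-\Delta'},
\]
where we used that $\varphi e^{W/\varphi}$ decreases on $0<\varphi\le1$. This contradicts (\ref{budget}).

Thus (\ref{loss}) is the least worst-case loss, to within the work of one step. For $E_2\ge2E_1\ge2$ it equals
\[
\tfrac12\ln E_2+\ln(M/\delta)+O(1).
\]
As an example, take $E_1=10$, $E_2=30$, $M=10$, $\delta=0.01$ and $w=1$. Then $\Delta\approx7.9$. An input of $20k_BT$ gives twelve steps against the load, with probability as close to one as desired.

Finally, let $q$ be Poissonian with mean $\alpha E/w$, so that $\alpha$ is the efficiency. Then
\[
\sum_{n\ge1}e^{wn}q(n|E)=e^{\alpha E(e^w-1)/w}-e^{-\alpha E/w}.
\]
Let $E_2=2E_1\to\infty$ at fixed $w$, $M$ and $\delta$. We find $K\to0$ if
\[
\alpha<\frac{w}{e^w-1},
\]
and $K\to\infty$ otherwise. The limiting efficiency of Poissonian coupling is therefore $w/(e^w-1)$, which is $58\%$ at $w=1$. That of tight coupling is one.

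\section{Characteristics of the Passage through One Window}

We begin the proof of the Proposition by reducing $\sigma$ to local operations. Call a swap {\em elementary} if it is the identity, or has a single pair of boxes lying in the same well or in adjacent wells.

Consider a pair $(A,A')$ of $\sigma$ with $l\ge1$ wells between its boxes. After cutting it into sufficiently light pairs, we can choose boxes $C_1,\dots,C_l$ of the same weight in the intervening wells, with disjoint velocity intervals in $v>V$. The exchange of $A$ and $A'$ is exactly
\[
(A\,C_1)(C_1\,C_2)\cdots(C_l\,A')\cdots(C_1\,C_2)(A\,C_1).
\]
Hence $\sigma$ is a finite product of elementary swaps. Since all these maps are involutions, the product in the opposite order is also $\sigma$. In either order, a point with $|v|<V$ visits only wells between its initial and final ones.

Insert an identity between consecutive factors, and call the resulting list $\sigma_1,\dots,\sigma_r$. The intermediate factors $R$ cancel in pairs, so that
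\begin{equation}
(R\sigma_r)\cdots(R\sigma_1)=(R\sigma_1)\cdots(R\sigma_r)=g .
\label{product}
\end{equation}
Window $j$ is to perform $R\sigma_j$. It lowers the wall between the boxes of $\sigma_j$, or an arbitrary wall if there is none between them.

We first design $W_j$ as if $s_j$ were the time. Write $z=(x,p,\theta,v)$ with $p=\dot x$, and
\[
H_0=\tfrac12(p^2+v^2)+U_0(x)+wx .
\]
Let $\nu_0$ be the Gibbs measure of $z$ with all walls raised, normalized on cell $0$. Two points $(v,m)$ are {\em $\eta$-close} if they have the same well and their velocities differ by less than $\eta$.

\stmt{Lemma 1}{\em Let $\eta>0$. For small $\rho$ there are $t_0$, $\psi$, $W_j$ and periodic sets $Z_j$, compact in each cell and independent of $B$, such that $\nu_0(\text{cell }0\setminus Z_j)<\eta$ for all $B\ge0$. The frictionless motion from $z\in Z_j$, with $s_j=t\in[-t_0,t_0]$, has the following properties. It keeps away from the support of the wall term, changes $H_0$ by less than $\eta$, and ends $\eta$-close to $R\sigma_j(v,m)$.}

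\medskip\noindent{\em Proof.}
We first lift $\sigma_j$ to a map that preserves volume and nearly preserves energy. The logarithmic well serves here as a reservoir, as in \cite{Campisi}. If $\sigma_j(v,m)=(v',m')$, set
\[
\lambda=\exp\big[\tfrac12(v^2-v'^2)-w(n_{m'}-n_m)\big].
\]
This factor is bounded above and away from zero. Preservation of weight means $dv'/dv=1/\lambda$. So the involution
\begin{equation}
(x_m+\tilde x,\ p,\ v)\ \mapsto\ (x_{m'}+\lambda\tilde x,\ p,\ v')
\label{lift}
\end{equation}
has Jacobian one. We use it where both positions lie in cores and $|p|,|v|<p_0$, with $p_0$ larger than all velocities in the boxes. By (\ref{log}), it changes $H_0$ by
\[
\frac12\ln\frac{\lambda^2\tilde x^2+\rho^2}{\lambda^2(\tilde x^2+\rho^2)},
\]
which tends to zero as $|\tilde x|/\rho\to\infty$.

In a core the Gibbs density is proportional to $(\tilde x^2+\rho^2)^{-1/2}$. Its integral is $2\ln(1/\rho)+O(1)$, while the rest of the well contributes $O(1)$ uniformly in $B$. For any fixed $\Lambda$, the probability of $\Lambda\rho<|\tilde x|<1/\Lambda$ therefore tends to one as $\rho\to0$. For large $p_0$ and small $\rho$, the map (\ref{lift}) is thus defined and changes $H_0$ by less than $\eta/2$, except with probability less than $\eta/2$. The same estimate shows that the $S$ wells of a cell become equally probable. We now fix $p_0$ and $\rho$.

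Second, we replace (\ref{lift}) by an exchange of cubes, in the manner of Lax \cite{Lax}. Cut its domain over the first box into finitely many pieces with boundaries of zero volume, so small that the pieces and their images have small diameter. Lay a grid of cubes of side $h<1$ on $(x,p,v)$ space, with $1/h$ an integer.

A piece and its image have equal volume. As $h\to0$ we can select equally many cubes inside each, filling both up to vanishing volume, and match them in pairs. Cubes inside the region where (\ref{lift}) is the identity are matched with themselves. We extend the matching periodically. For a fine enough subdivision, any map that sends each cube into its partner and reverses $(p,v)$ has the required accuracy in $v$ and $H_0$, except with probability less than $\eta$. Take $Z_j$ to be a sufficiently large compact part of the good set, inside the open cubes and $|\theta|<1/2$.

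Third, we realize the exchange by potentials. General results on such control are given in \cite{KPS}. We need a protocol that is even in time and respects the walls, so we build one from pulsed lenses, as used in atom optics \cite{Ammann}.

Write $q=(x,\theta)$ and $u=(p,v)$. To a selected cube associate the {\em column} formed by its $x$ interval and $|\theta|<1/2$. Let $q_0$ be the center of the column, and $u_0$ the center of the velocity square of the cube. During the protocol a periodic term in $W_j$ cancels the logarithm in (\ref{log}), so that the motion in the cores is free.

Choose $t_1<h/(2p_0)$. In every column apply the impulse $-(q-q_0)/t_1$, wait for a time $t_1$, and apply the same impulse field again. The result is
\begin{equation}
(q,u)\ \mapsto\ \big(q_0+t_1u,\ -(q-q_0)/t_1\big),
\label{lens}
\end{equation}
and the path stays in the column. Each cube now occupies its own small square of positions, of side $t_1h$ and center $q_0+t_1u_0$. These squares are disjoint.

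On each square let $d$ be the vector to the square of the partner cube. Apply the impulse $d/t_2$, wait for a time $t_2$, and apply the same impulse field again. The partner square carries the vector $-d$, so the two impulses cancel. As $t_2\to0$ the bounded static forces have no effect. The positions are translated by $d$ and the velocities are unchanged, uniformly on compact sets. The straight path crosses at most the wall $i_j$, and we take $\psi=1$ on a neighborhood of this time interval.

Now apply (\ref{lens}) once more. With primes for the partner cube, the total map is
\[
(q,u)\ \mapsto\ \big(q_0'-(q-q_0),\ -u_0'-(u-u_0)\big).
\]
This sends the cube into its partner and reverses the velocities, as required.

Each impulse field is the gradient of a quadratic or linear function on disjoint open sets. Paths from $Z_j$ meet only compact subsets of these sets at the times of the impulses. The functions can therefore be cut off to smooth periodic potentials. The sequence of operations reads the same in both directions of time. Fix a small $t_2$, replace the impulses by short smooth pulses, and switch the canceling term and $\psi$ smoothly, keeping this symmetry. The paths of $q$ and the final states change arbitrarily little, uniformly on $Z_j$. The same durations can be used for all $j$. \hfill$\square$

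\medskip
Now we let the clock move by itself.

\stmt{Lemma 2}{\em Let $4\eta<e_0<1$ and $\gamma_y=0$. Choose $c$ large, and then $\gamma_x$ and $\omega$ small, independently of $B$. If the clock enters window $j$ from either side with kinetic energy ${\cal E}\in[e_0,1/e_0]$, it reaches the floor with $\dot y^2>c^2$. If $z\in Z_j$ at that moment, the following hold with conditional probability at least $1-\eta$. The clock crosses the window without turning, in a time at most $4ct_0/\sqrt{e_0}$. Its kinetic energy at the exit differs from ${\cal E}$ by less than $2\eta$. Across the floor, $(v,m)$ goes to a point $\eta$-close to $R\sigma_j(v,m)$.}

\medskip\noindent{\em Proof.}
First omit the friction and the force $-\omega^2y$. Off the floor the clock is uncoupled, so it arrives there with $\dot y^2=c^2+2{\cal E}$. On the floor,
\[
\ddot s_j=-c^{-2}\,\partial_sW_j,\qquad |\dot s_j|=\sqrt{1+2{\cal E}/c^2}\ \text{ initially},
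\]
as long as the walls are not met. As $c\to\infty$, $s_j$ tends to motion at unit speed. Since $W_j$ and $\psi$ are even, $z(t)$ tends to the motion of Lemma 1 for either direction of the clock. The convergence is uniform in ${\cal E}$ and $z\in Z_j$, so the walls are indeed avoided.

Fix a large $c$. By conservation of total energy, the clock leaves the window with ${\cal E}$ minus the change of $H_0$, and this change is less than $\eta$ in magnitude. Its kinetic energy exceeds $3e_0/4$ throughout.

The omitted harmonic force is $O(\omega)$ in the windows. By Gronwall's inequality, restoring it and a small $\gamma_x$ changes this motion of bounded duration by an amount that tends to zero in probability. The convergence is uniform on the compact set of initial data. \hfill$\square$

\section{Characteristics of the Motion from a Thermal State}

It remains to show that a thermal clock meets the conditions of Lemma 2, and that the exceptions do not affect the mean or the variance. Put $t_M=M\tau$ and $\ell=r(M+2)$. We keep $\gamma_y=0$ until the last step. With $\sigma$ and $M$ fixed, the parameters are chosen in the order
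\[
a,\quad e_0,\quad \eta,\quad (\rho,W_j),\quad c,\quad(\gamma_x,\omega),\quad B,\quad\gamma_y .
\]
Here $c$ and $B$ are large, and the other numbers are small. We call each of the following an {\em accident}.
\begin{itemize}
\item[(a)] The clock is in a window at $t=0$.
\item[(b)] It arrives at a window with kinetic energy outside $[e_0,1/e_0]$.
\item[(c)] It arrives at floor $j$ with $\dot y^2>c^2$ and $z\notin Z_j$.
\item[(d)] The hypotheses of Lemma 2 hold in a passage, but its conclusion fails.
\item[(e)] The head reaches a point $m/S$ where the wall has its full height.
\end{itemize}

We first bound the number of passages before an accident. Outside the windows, the vector ${\bf y}=(\omega y,\dot y)$ rotates rigidly at rate $\omega$. By Lemma 2, a passage displaces it from this rotation by at most some $\delta_1$. By the choice of $\eta$ and then $\omega$ we can arrange
\[
\ell\delta_1<\tfrac12\min(a,\sqrt{e_0}).
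\]
If a passage occurs at all, then $|{\bf y}(0)|\ge\sqrt{2e_0}$. After at most $\ell$ passages, the angle of ${\bf y}$ thus differs from that of the free rotation by less than $\pi/4$.

The clock turns only outside the windows, at angles spaced by $\pi$. Between two turns it meets each window at most once. To begin passage number $\ell+1$ it would need $M+2$ turns, and so an advance in angle of at least $(M+1)\pi$. This is impossible by time $t_M$. Hence, up to the first accident, there are at most $\ell$ passages, and $|N|\le\ell$.

Next we show that accidents are rare. The windows have a fixed total length, and the potential in them is bounded below uniformly in $\omega$ and $B$. The thermal width of the clock is $1/\omega$. So (a) has probability $O(\omega)$. Together with the proof of Lemma 1, this also gives the statement on $m(0)$ in the Proposition. Independence from $v$ holds because velocities and positions are independent under $\nu$.

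For (b) and (c), note that the initial distribution is bounded by the invariant measure $\nu$, and so is the distribution at every later time. We use Rice's bound \cite{AW}: the expected number of crossings of a level by a position coordinate during $[0,t_M]$, in a given open set of states, is at most $t_M$ times the flux of $\nu$ through that set. Tangential contacts have probability zero.

For small $\omega$, the partition function of cell $0$ is at least $\pi/\omega$ times that of $z$ alone. The expected number of entrances through one edge of a window is therefore bounded by the measure
\begin{equation}
t_M\,\frac{\omega}{\pi}\,e^{-{\cal E}}d{\cal E}\ \nu_0(dz)=M\,e^{-{\cal E}}d{\cal E}\ \nu_0(dz).
\label{flux}
\end{equation}
The same bound holds at the edge of a floor, with ${\cal E}=(\dot y^2-c^2)/2>0$, since the depth of the window cancels against the gain in kinetic energy. Only the cells $|n|\le\ell$ matter for the first accident. The probability that it is of type (b) or (c) is thus at most
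\[
C\,(e_0+e^{-1/e_0}+\eta),
\]
where $C$ depends only on $r$, $M$ and $w$. Type (d) contributes at most $\ell\eta$, by the strong Markov property. The flux over a full wall is $O(e^{-B})$ when all other parameters are fixed, which controls (e). So the probability $p_{\rm acc}$ of an accident in $[0,t_M]$ can be made arbitrarily small after $a$ has been fixed.

Suppose now that there is no accident and that $|\omega y(0)|>2a$. The latter condition fails with probability at most $2a+O(\omega)\le3a$. For small $\omega$ all windows lie in $0<\omega y<3a/2$. At time $k\tau$, $\omega y$ is within $a/2$ of $(-1)^k\omega y(0)$, and at every turn $|\omega y|>3a/2$. The angle advances by less than $3\pi/2$ from one such time to the next. Hence the clock crosses the whole array of windows exactly once in each interval $((k-1)\tau,k\tau)$.

The pair $(v,m)$ then follows the factors in (\ref{product}), with an error below $\eta$ in $v$ at each factor. There are two possible orders, according to the side on which the clock starts. For all but finitely many initial $(v,m)$, the exact sequences avoid the endpoints of all boxes, and every factor is continuous along them. For small $\eta$, the actual and exact sequences therefore visit the same wells, apart from initial data of probability less than $a$. In that case $G$ holds. We conclude that
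\begin{equation}
\big\langle(1+N_*^2)\,1_{G^c};\ \text{no accident}\big\rangle\le4a(1+\ell^2),
\label{regular}
\end{equation}
which is small by the choice of $a$.

Accidents need a separate estimate. A clock trapped in a window runs its protocol very many times, and the load might then drag the head far backward. We lower only one wall per window in order to prevent this.

\stmt{Lemma 3}{\em Let $u$ be $\dot x$ or $\dot y$, and let $\Lambda>0$. For all parameters of the model, including the frictions,
\[
\Big\langle N_*^4;\ N_*\le1+\frac{\Lambda}{t_M}\int_0^{t_M}|u|\,dt\Big\rangle\le C(\Lambda,w),
\]
where the constant depends only on $\Lambda$ and $w$.}

\medskip\noindent{\em Proof.}
Integrate $e^{u^2/4}$ over cell $0$ at time $t$ under the invariant measure $\nu$. Split the paths according to their initial cell, and translate that cell to $0$. This gives
\[
\big\langle e^{wN(t)+u(t)^2/4}\big\rangle=\int e^{u^2/4}\mu(du)=\sqrt2 .
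\]
So $f_t=(wN(t)+u(t)^2/4)_+$ satisfies $\langle f_t^2\rangle\le2\langle e^{f_t}\rangle\le2(1+\sqrt2)<5$. Its time average $f$ over $[0,t_M]$ also has $\langle f^2\rangle<5$.

The time average of $u^2$ is at most $4wN_*+4f$. On the event in question, the Schwarz inequality gives $N_*^2\le2+8\Lambda^2(wN_*+f)$. Hence
\[
N_*^2\le4+64\Lambda^4w^2+16\Lambda^2f .
\]
Squaring and averaging proves the claim. \hfill$\square$

\medskip
For $u=\dot x$ and $\Lambda=t_M$, the event in Lemma 3 is certain. Thus $\langle N_*^4\rangle\le C(t_M,w)$, uniformly in $B$ and the frictions.

Let $F$ be the event that (e) occurs at any time in $[0,t_M]$, whether or not it is the first accident. For each $n$, Rice's bound gives ${\rm Prob}(F,\ N_*\le n)=O(e^{-B})$. With the moment bound, it follows that ${\rm Prob}\,F\to0$ as $B\to\infty$.

Outside $F$, the head is confined to two adjacent wells as long as the clock visits only one window. To reach another window the clock must travel at least $a/(2r\omega)$. Therefore
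\[
N_*\le1+\frac{2r\omega}{a}\int_0^{t_M}|\dot y|\,dt .
\]
This is the event of Lemma 3 with $\Lambda=2\pi rM/a$, a number fixed before $p_{\rm acc}$ is made small. The Schwarz inequality now gives
\begin{equation}
\big\langle1+N_*^2;\ \text{accident}\big\rangle
\le p_{\rm acc}+\sqrt{C(2\pi rM/a,w)\,p_{\rm acc}}+\sqrt{C(t_M,w)\,{\rm Prob}\,F}.
\label{rare}
\end{equation}
All three terms are small with our order of choices. Equations (\ref{regular}) and (\ref{rare}) prove (\ref{prop}) for $\gamma_y=0$ and any sufficiently small $\gamma_x\ge0$.

Finally, fix the potential and let $\gamma_x=\gamma_y\to0$. The forces are globally Lipschitz, so the paths converge uniformly on $[0,t_M]$ to the frictionless ones. For a given initial state, $G$ is an open condition on the path, and $\limsup N_*$ exceeds the frictionless value by at most one. The bound on $\langle N_*^4\rangle$ gives uniform integrability. The upper limit of the left side of (\ref{prop}) is therefore at most three times its frictionless value. This completes the proof of the Proposition, and hence of Theorems 1 and 2. \hfill$\square$

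\section{Discussion}

We have determined the input--output relations that an autonomous transducer can approach. At one reading time, the fluctuation relation is the only constraint. For an output that must be held, the constraint is (\ref{hold}). Neither requires a broad distribution of steps. The looseness observed in \cite{NK} is thus a property of that mechanism, and does not follow from autonomy.

Three features make the construction work. First, the windows are deep, so the clock crosses them at an almost fixed speed whatever its thermal energy and the reaction on it. Second, it returns the borrowed energy when it climbs out, and the logarithmic well takes up the difference between input and work. The clock therefore needs no fuel. Third, each window acts only on neighboring wells, so rare trapped states cannot spoil the mean output.

Inertia is essential to the theorems. At $w=0$, Theorem 1 allows $N(\tau)={\rm sign}\,v$, for which $\langle(-1)^{N(\tau)}\rangle=-1$. In overdamped dynamics with detailed balance, this quantity is an equilibrium autocorrelation of a reversible Markov process, and is nonnegative. The attainable set for overdamped machines is not determined here.

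The result has other limitations. It concerns one input applied to a thermal state, with accuracy averaged over inputs as in (\ref{distance}). A given machine is accurate on a bounded range of energies, which may be chosen as large as desired. Some such restriction is unavoidable when the force on the head is bounded, as it is in \cite{NK}, because the mean displacement at time $\tau$ is then bounded uniformly in $E$. Our potential is also elaborate, the clock is very weakly damped, and $\tau$ grows rapidly with the accuracy. We make no claim about power, or that proteins use this mechanism.

\section{Possible Application of the Bounds}

The necessary conditions hold for every system of the form (\ref{langevin}), however many coordinates it has. They suggest the following tests for simulations or nanomechanical devices excited through one velocity.

\begin{itemize}
\item The response to an input bounds the slipping of the idle machine. By (\ref{FT}), a machine with no input is found $n$ steps behind after time $\tau$ with probability at least $e^{wn}\int_I\mu(dv)P(n|v)$.

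\item The response also bounds the holding time. If a machine reliably delivers and holds the distribution $q(n|E)$ on $I$, then $M\le[1-\mu(I)]/K$, with $K$ as in (\ref{budget}). Each tenfold increase of $M$ raises the loss (\ref{loss}) by $k_BT\ln10$.

\item The measured worst-case loss can be compared with (\ref{loss}). Any excess beyond the work of one step is due to the particular design or its speed, since a machine with three degrees of freedom can avoid it.
\end{itemize}

\end{document}
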